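\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sH}{\mathscr H}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bS}{\mathbf S}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Sharp fluctuations for 2d directed polymers]{Sharp fluctuations and KPZ universality for 2d directed polymers up to criticality}
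\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caravenna, Cottini and Rossi proved Edwards--Wilkinson fluctuations for the partition functions of the 2d directed polymer in the quasi-critical regime, and conjectured the same for their logarithms. We prove this conjecture with no further assumption on the disorder, and we find the exact order of the error in both central limit theorems. In the critical window we show that the log-partition functions converge to the Critical 2D KPZ Process, which was known for Gaussian disorder. The main tool is a bound on the lower tail of the partition function in terms of its second moment, which needs neither Gaussianity nor concentration.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two random fields attached to the directed polymer in two space dimensions: the partition functions, which discretise the Stochastic Heat Equation, and their logarithms, which discretise the KPZ equation.

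Let $S$ be the simple random walk on $\Z^2$, with law $\mathrm P$ and expectation $\mathrm E$. Let $(\omega(n,x))_{n\in\mathbb N,x\in\Z^2}$ be i.i.d.\ with law $\PP$, and assume
\begin{equation}\label{omega}
\E[\omega]=0,\qquad \E[\omega^2]=1,\qquad \lambda(\beta):=\log\E[e^{\beta\omega}]<\infty\quad\text{for }\beta>0 .
\end{equation}
With $\eta(n,x):=e^{\beta\omega(n,x)-\lambda(\beta)}$, the partition functions are
\[
Z_{m,n}(x,y):=\mathrm E\Big[\prod_{i=m+1}^n\eta(i,S_i)\,\ind_{\{S_n=y\}}\,\Big|\,S_m=x\Big],\qquad Z_N(x):=\sum_yZ_{0,N}(x,y).
\]
For $\varphi\in C_c(\R^2)$ we study the centred averages
\begin{align*}
X_N&:=\int\big\{Z_N(\lfloor\sqrt Nx\rfloor)-1\big\}\,\varphi(x)\,\dd x,\\
H_N&:=\int\big\{\log Z_N(\lfloor\sqrt Nx\rfloor)-\E\log Z_N(0)\big\}\,\varphi(x)\,\dd x .
\end{align*}

\subsubsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, and $|\cdot|_p$, $\langle\cdot,\cdot\rangle$ for the norms and the scalar product of functions on $\Z^2$. The Kolmogorov and $1$-Wasserstein distances of $Y$ from a standard Gaussian $\cN$ are $d_K(Y)$ and $d_W(Y)$. We write $a\asymp b$ if $cb\le a\le Cb$, where $c,C$ always denote positive constants.

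\subsection{The phase transition}
Set $\sigma^2:=\Var\eta$ and $R_N:=\sum_{n\le N}\mathrm P(S_{2n}=S_0)=\frac1\pi\log N+O(1)$. We parametrise $\beta=\beta_N$ by
\[
\sigma^2R_N=1-\frac{\theta_N}{\log N}.
\]
\begin{itemize}
\item In the \emph{sub-critical regime} $\theta_N/\log N\to c\in(0,1)$, both $X_N$ and $H_N$ have Gaussian fluctuations \cite{CSZ17,CSZ20}; see \cite{CD20,G20} for the continuum. For $H_N$, the proof in \cite{CSZ20} requires the disorder to satisfy a concentration inequality.
\item In the \emph{quasi-critical regime} $1\ll\theta_N\ll\log N$, the main theorem of \cite{CCR} states that $\sqrt{\theta_N}X_N$ converges in law to $\sqrt{v_\varphi}\,\cN$, where
\[
v_\varphi:=\iint\varphi(x)\varphi(x')\int_0^1\frac1{2u}e^{-|x-x'|^2/(2u)}\,\dd u\,\dd x\,\dd x'.
\]
No rate is given, and the same statement for $H_N$ is conjectured in \cite[Section 1.4]{CCR}.
\item In the \emph{critical window} $\theta_N\to-\vartheta\in\R$, the partition functions converge to the Stochastic Heat Flow \cite{CSZ23}. For Gaussian $\omega$, their logarithms were recently shown to converge to the non-Gaussian Critical 2D KPZ Process \cite{KPZ}.
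\end{itemize}

\subsection{Main results}
Our first theorem covers the first two regimes at once.

\begin{theorem}[Sharp Edwards--Wilkinson fluctuations]\label{th1}
Assume \eqref{omega}, $\theta_N\to\infty$ and $\limsup\theta_N/\log N<1$. Let $0\not\equiv\varphi\in C_c(\R^2)$ and $s_N^2:=\Var X_N$. Then $s_N^2\sim(1-\frac{\theta_N}{\log N})\,v_\varphi/\theta_N$, and for large $N$
\begin{gather}
\|H_N-X_N\|_2\le\frac C{\theta_N},\label{m1}\\
\max\big\{d_K(X_N/s_N),\ d_W(X_N/s_N),\ d_W(H_N/s_N)\big\}\le\frac C{\sqrt{\theta_N}}.\label{m2}
\end{gather}
These bounds are optimal: if $\varphi\ge0$, the norm in \eqref{m1} is $\asymp1/\theta_N$ and each of the three distances in \eqref{m2} is $\asymp1/\sqrt{\theta_N}$.
\end{theorem}

In particular, $\sqrt{\theta_N}(X_N,H_N)\to\sqrt{v_\varphi}(\cN,\cN)$ in law throughout the quasi-critical regime, which proves the conjecture of \cite{CCR}.

We turn to the critical window. The two parity classes of $\Z^2$ carry independent partition functions, and here one keeps the even class. Let $x^{(N)}$ be the point of $\Z^2_{\rm even}$ nearest to $\sqrt{N/2}\,x$, and let $[t]:=2\lceil t/2\rceil$. By \cite[Theorems 1.1 and 9.1]{CSZ23}, if $\theta_N\to-\vartheta$ then
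\begin{equation}\label{SHF}
\tfrac N4\,Z_{[Ns],[Nt]}(x^{(N)},y^{(N)})\,\dd x\,\dd y\ \longrightarrow\ \sZ^\vartheta_{s,t}(\dd x,\dd y)
\end{equation}
in law for the vague topology, jointly for finitely many $0\le s<t$. The limit is the Stochastic Heat Flow, and its law does not depend on that of $\omega$. Fix a probability density $\chi\in C_c(\R^2)$ and put $\chi_\delta:=\delta^{-2}\chi(\cdot/\delta)$. For a bounded continuous $\fh_0:\R^2\to\R$, define
\begin{align*}
\sH^{(N)}_{s,t}(x)&:=\log\sum_yZ_{[Ns],[Nt]}(x^{(N)},y)\,e^{\fh_0(y/\sqrt{N/2})}-\E\log Z_{[Nt]-[Ns]}(0),\\
\sH^{\vartheta,\delta}_{s,t}(x)&:=\log\iint\chi_\delta(x'-x)\,e^{\fh_0(y)}\sZ^\vartheta_{s,t}(\dd x',\dd y)-\E\log\int\chi_\delta(x')\,\sZ^\vartheta_{s,t}(\dd x',\R^2).
\end{align*}

\begin{theorem}[Universality of the critical KPZ process]\label{th2}
Assume \eqref{omega} and $\theta_N\to-\vartheta\in\R$. For $\varphi\in C_c(\R^2)$, the integral $\sH^{\vartheta,\delta}_{s,t}(\varphi)$ converges in $L^2$ as $\delta\downarrow0$ to a limit $\sH^\vartheta_{s,t}(\varphi)$. For every $a>0$,
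\[
\sH^{(N)}_{s,t}\longrightarrow\sH^\vartheta_{s,t}\qquad\text{in law in }H^{-a}_{\rm loc}(\R^2),
\]
jointly for finitely many $(s,t,\fh_0)$. Moreover, for $\fh_0=0$, as $\vartheta\to-\infty$,
\begin{equation}\label{m3}
\Big\|\sH^\vartheta_{0,1}(\varphi)-\int\varphi(x)\big\{\sZ^\vartheta_{0,1}(\dd x,\R^2)-\dd x\big\}\Big\|_2=O(1/|\vartheta|).
\end{equation}
\end{theorem}

Taking $\omega$ Gaussian identifies $\sH^\vartheta$ with the process of \cite{KPZ}, up to time reversal. Both theorems rest on the following estimate, which is uniform in the system size.

\begin{theorem}[Lower tail]\label{th3}
Assume \eqref{omega}. For $N\in\mathbb N$ and a finitely supported probability $\rho$ on $\Z^2$, let $Z:=\sum_x\rho(x)Z_N(x)$ and $Q:=\E[Z^2]$.
\begin{enumerate}
\item There are $\beta_0,C>0$, depending only on the law of $\omega$, such that for $\beta\le\beta_0$
\[
\|(\log Z+2\log Q)_-\|_4\le C(1+\beta\log Q).
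\]
\item Suppose also that $\lambda(\beta)<\infty$ for some $\beta<0$. For $p>0$ and $B>p(p+1)/2$ there is $\beta_0>0$, independent of $N$ and $\rho$, such that $\E[Z^{-p}]\le Q^B$ for $\beta\le\beta_0$.
\end{enumerate}
\end{theorem}

The range of $B$ cannot be enlarged. If $\E[\omega^3]<0$, expanding in $\beta$ to third order shows that the inequality fails for $B=p(p+1)/2$, already for $N=1$.

\subsection{Strategy of the proof and comparison with the literature}
The obstacle identified in \cite{CCR} is the lower tail of the partition function. For Gaussian disorder, Liu and Xie \cite{LX} deduced $\E[Z^{-p}]\le Q^{p(p+1)/2}$ from a Gaussian convexity theorem, see \cite{Chen}, and raised the question of other disorder laws. Their bound is a basic input of \cite{KPZ}.

Our proof of Theorem \ref{th3} is a discrete counterpart of the stochastic control argument in \cite{Chen}. We multiply the weights $\eta$ by predictable factors in two ways, and compare the three partition functions by H\"older's inequality. The factors are chosen to produce a supermartingale with a strictly negative drift, which absorbs the non-Gaussian corrections.

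We then show that the polymer endpoint is spread out on the diffusive scale, as measured by a logarithmic energy. Green's function functionals of the endpoint go back to \cite{CH06}; see also \cite{BN} for sharp free energy bounds. It follows that the early disorder matters little, and that the polymer forgets its initial law. These two steps play the roles of the local and global estimates in \cite{KPZ}, which build on \cite{CSZ20,GT}. Our proofs of them use only Theorem \ref{th3} and second moments.

The rates in Theorem \ref{th1} come from Stein's method, with a discrete version of the Stein kernel of Malliavin calculus \cite{NP}, in place of the independent blocks of \cite{CCR}. The moments that we need are bounded through the collision diagrams of \cite{CSZ19,GQT,CSZ23,CZ}, for which we give a short pointwise estimate. The only result on polymers that we use without proof is \eqref{SHF}, and it enters Theorem \ref{th2} alone.

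\subsection{Relevant context and future perspectives}
In the quasi-critical regime, log-normality of mesoscopic averages was proved in \cite{CSZ25} and high moments were estimated in \cite{CN}. The main theorems of \cite{KPZ} concern a fixed $\vartheta$. To our knowledge, Theorem \ref{th1} is new even for Gaussian disorder. Together with \cite[Theorem 1.2]{CCR}, the bound \eqref{m3} shows that the Critical 2D KPZ Process has Edwards--Wilkinson fluctuations as $\vartheta\to-\infty$.

We do not obtain the optimal Kolmogorov rate for $H_N$: from \eqref{m1} and \eqref{m2} one only gets $O(\theta_N^{-1/3})$. Our results also say nothing about the field $H_N$ when $\theta_N\to-\infty$.

\subsection{Organization of the paper}
Section \ref{s2} reduces Theorems \ref{th1} and \ref{th2} to five propositions. Section \ref{s3} collects second moment bounds, and Section \ref{s4} proves Theorem \ref{th3}. The polymer endpoint is studied in Section \ref{s5} and higher moments in Section \ref{s6}. Section \ref{s7} completes the proofs.

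\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s2}

\subsection{Setup}
For a finitely supported $\rho:\Z^2\to\R$ and a bounded $g:\Z^2\to\R$, set $\rho^x:=\rho(\cdot-x)$ and
\[
W^\rho_{m,n}(y):=\sum_x\rho(x)Z_{m,n}(x,y),\qquad Z^g_{m,n}(\rho):=\langle W^\rho_{m,n},g\rangle .
\]
We omit $m$ if $m=0$, and $g$ if $g\equiv1$. Let $\cF_n$ be generated by the disorder up to time $n$. Let $\E_{>n}$ be the conditional expectation given the disorder after time $n$. The effective strength of the disorder is measured by
\[
e_n:=\sigma^2\,\E[Z_n(0)^2],\qquad\eps:=\sqrt{e_N}.
\]
Fix $c_0\in(0,1)$. Except in Section \ref{s4}, we assume that $N$ is large, that
\begin{equation}\label{stand}
c_0\le\sigma^2R_N\le1+\frac1{c_0\log N},\qquad c_0\le g\le\frac1{c_0},\qquad|f(x)|\le\frac{\ind_{\{|x|\le\sqrt N/c_0\}}}{c_0N},
\end{equation}
and that constants depend only on $c_0$ and the law of $\omega$. Note that $\eps^2\ge\sigma^2\asymp1/\log N$.

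A probability $\nu$ on $\Z^2_{\rm even}$ \emph{has scale} $m_0\in\{1,\dots,N\}$ if $\nu(x)\le(c_0m_0)^{-1}\ind_{\{|x|\le\sqrt{m_0}/c_0\}}$. Thus $\delta_0$ has scale $1$. We put
\[
\fh^\nu(x):=\log Z^g_N(\nu^x)-\E\log Z_N(\nu).
\]
Finally, let $X:=Z_N(f)-\E Z_N(f)$, and let $H:=\langle f,\fh^{\delta_0}\rangle$ with $g\equiv1$.

In the setting of Theorem \ref{th1} we take $f(z):=\int_{\{\lfloor\sqrt Nx\rfloor=z\}}\varphi$, so that $X=X_N$ and $H=H_N$. We check in Section \ref{s3} that in this setting
\begin{equation}\label{var}
\eps^2\sim\Big(1-\frac{\theta_N}{\log N}\Big)\frac\pi{\theta_N},\qquad s_N^2\sim\frac{v_\varphi}\pi\,\eps^2 .
\end{equation}
Here $v_\varphi>0$, because the heat kernel is strictly positive definite.

\subsection{First step: linearisation}

\begin{proposition}[Early disorder]\label{early}
Let $\nu$ have scale $m_0$. Suppose that $(k,n)=(0,m_0)$ or that $m_0\le k<n\le\min\{2k,N\}$. Then $\Delta:=\E_{>k}\fh^\nu-\E_{>n}\fh^\nu$ satisfies
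\[
\sup_x\|\Delta(x)\|_2\le C\log(2N/n),\qquad\|\langle f,\Delta\rangle\|_2\le C(n/N)^{1/20}.
\]
\end{proposition}

Summing over the blocks $(0,m_0],(m_0,2m_0],(2m_0,4m_0],\dots$, with the last one cut at $m$, we get
\begin{equation}\label{early2}
\|\langle f,\fh^\nu-\E_{>m}\fh^\nu\rangle\|_2\le C(m/N)^{1/20}\qquad\text{for }m_0\le m\le N .
\end{equation}
This will lead to the next result, which gives \eqref{m1}.

\begin{proposition}[Linearisation]\label{lin}
If $\eps$ is small enough, then $\|H-X\|_2\le C\eps^2$.
\end{proposition}

\subsection{Second step: normal approximation}

\begin{proposition}[Stein kernel]\label{stein}
If $\eps$ is small enough, then $\|X\|_6\le C\eps$. Moreover there is a random variable $T$ such that $\|T-\E[X^2]\|_2\le C\eps^3$ and, for all $F$ with a Lipschitz derivative,
\begin{equation}\label{st}
\big|\E[XF(X)]-\E[TF'(X)]\big|\le CN^{-1/5}\sup|F''| .
\end{equation}
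\end{proposition}

Let $Y:=X/s_N$. By \eqref{var} we have $\|T/s_N^2-1\|_2\le C\eps$ and
\begin{equation}\label{st2}
\E[YF(Y)-F'(Y)]=\E[F'(Y)(T/s_N^2-1)]+O(N^{-1/6}\sup|F''|).
\end{equation}
For Lipschitz $\psi$, the equation $F'(y)-yF(y)=\psi(y)-\E\psi(\cN)$ has a solution with $\sup|F'|\le\min\{\sup|\psi'|,4\sup|\psi|\}$ and $\sup|F''|\le2\sup|\psi'|$, see \cite[Lemma 2.4]{CGS}. Taking $\psi$ to be $1$-Lipschitz gives $d_W(Y)\le C\eps$. Taking for $\psi$ the indicator of a half-line, interpolated linearly over a length $\eps$, gives $d_K(Y)\le C\eps$. Lastly, $d_W(H/s_N)\le d_W(Y)+\|H-X\|_2/s_N\le C\eps$. This proves \eqref{m2}.

\subsection{Third step: optimality}
Let $P_t:=e^{t\Delta/4}$ be the heat semigroup associated with $S$. For $\varphi\ge0$, define
\[
\Phi_t:=\int_t^1P_{2s-t}\varphi\,\dd s,\qquad\mathsf A:=\int_0^1\!\!\int(P_t\varphi)^2\,\Phi_t\,\dd x\,\dd t,\qquad\mathsf B:=\int\varphi\,\Phi_0^2\,\dd x>0 .
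\]
Since $\partial_t\Phi_t=-P_t\varphi-\frac14\Delta\Phi_t$ and $\Phi_1=0$, integrating $\frac{\dd}{\dd t}\int P_t\varphi\,\Phi_t^2$ over $(0,1)$ gives
\begin{equation}\label{AB}
2\mathsf A-\mathsf B=\frac12\int_0^1\!\!\int P_t\varphi\,|\nabla\Phi_t|^2\,\dd x\,\dd t>0 .
\end{equation}

\begin{proposition}[Third moments]\label{third}
In the setting of Theorem \ref{th1}, if $\varphi\ge0$ then
\[
\E[X^3]\ge(6\mathsf A-o(1))\,\eps^4,\qquad\E[X^2(H-X)]=-(\mathsf B+o(1))\,\eps^4 .
\]
\end{proposition}

The second relation and $\|X^2\|_2\le C\eps^2$ give $\|H-X\|_2\ge c\eps^2$.

Next fix a smooth compactly supported $\phi$ equal to $1$ on $[-1,1]$. For $K\ge1$ let $F(y):=\frac12y^2\phi(y/K)$ and $\psi(y):=yF(y)-F'(y)$. Then $\psi$ is smooth with compact support, $\E\psi(\cN)=0$, and
\[
|F'(y)-y|\le Cy^2/K,\qquad|\psi'(y)-\tfrac32y^2+1|\le C|y|^3/K .
\]
Applying \eqref{st} to $x\mapsto x^2$ gives $\E[XT]=\frac12\E[X^3]+O(N^{-1/5})$. Hence, by \eqref{st2} and $\|Y\|_6\le C$,
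\[
\E\psi(Y)\ge3\mathsf A\,\eps^4/s_N^3-C\eps/K-o(\eps).
\]
The variable $D:=(H-X)/s_N$ is centred and $\|D\|_2\le C\eps$. Therefore
\[
\E\psi(Y+D)=\E\psi(Y)+\E[\psi'(Y)D]+O_K(\eps^2)\ge\big(3\mathsf A-\tfrac32\mathsf B\big)\eps^4/s_N^3-C\eps/K-o(\eps).
\]
By \eqref{AB}, both lower bounds exceed $c\eps$ for a large fixed $K$. Since $|\E\psi(V)|\le C_K\min\{d_K(V),d_W(V)\}$ for every $V$, the proof of Theorem \ref{th1} is complete.\qed

\subsection{Proof of Theorem \ref{th2}}

\begin{proposition}[Loss of memory]\label{memory}
Let $\nu$ have scale $m_0$. If $\ell:=\log(N/m_0)$ is large enough, then $\|\langle f,\fh^\nu-\fh^{\delta_0}\rangle\|_2\le C/\log\ell$.
\end{proposition}

Fix $(s,t,\fh_0,\varphi)$. We shift time by $[Ns]$ and work with the horizon $[Nt]-[Ns]$ and with
\[
g(y)=e^{\fh_0(y/\sqrt{N/2})},\qquad f(z)=\int_{\{x^{(N)}=z\}}\varphi,\qquad\nu(z)=\int_{\{x^{(N)}=z\}}\chi_\delta .
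\]
For a suitable $c_0$ independent of $\delta$, condition \eqref{stand} holds and $\nu$ has a scale of order $\delta^2N$. Put $\sH^{(N),\delta}(x):=\fh^\nu(x^{(N)})$. By Proposition \ref{memory},
\begin{equation}\label{unif}
\limsup_{N\to\infty}\|\sH^{(N),\delta}(\varphi)-\sH^{(N)}_{s,t}(\varphi)\|_2\le C/\log\log(1/\delta).
\end{equation}

Realise \eqref{SHF} almost surely, by Skorokhod's theorem. The first moment shows that large $|y|$ contribute little, uniformly in $N$. So for each $x$ the variable $Z^g(\nu^{x^{(N)}})$ converges in probability to the double integral defining $\sH^{\vartheta,\delta}_{s,t}(x)$, and likewise for $g\equiv1$. By Lemma \ref{end}(3) below, the logarithms are bounded in $L^4$, uniformly in $x$ and $N$. Hence the limits are positive and the logarithms converge in $L^2$.

It follows that $\sH^{(N),\delta}(\varphi)\to\sH^{\vartheta,\delta}_{s,t}(\varphi)$ in law, jointly for finitely many $(\delta,s,t,\fh_0,\varphi)$ and jointly with \eqref{SHF}. By \eqref{unif} and Fatou's lemma, $\sH^{\vartheta,\delta}_{s,t}(\varphi)$ is Cauchy in $L^2$ as $\delta\downarrow0$. Using \eqref{unif} again, $\sH^{(N)}_{s,t}(\varphi)$ converges in law to its limit, with the same joint statement.

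For tightness, let $\phi\in C_c^\infty(\R^2)$. Take $\Delta$ as in Proposition \ref{early} with $\nu=\delta_0$, and view it as a function of $x\in\R^2$. Then $\E\|\phi\Delta\|_{L^2(\R^2)}^2\le C\log^2(2N/n)$. Testing against $\phi(x)e^{ik\cdot x}$ and integrating against $(1+|k|^2)^{-2}\dd k$ gives $\E\|\phi\Delta\|^2_{H^{-2}}\le C(n/N)^{1/10}$. By interpolation, for $0<a\le2$,
\[
\big(\E\|\phi\Delta\|_{H^{-a}}^2\big)^{1/2}\le C\log(2N/n)\,(n/N)^{a/40}.
\]
This is summable over dyadic blocks, and $|\E\sH^{(N)}_{s,t}(x)|\le\sup|\fh_0|$. So $\E\|\phi\sH^{(N)}_{s,t}\|^2_{H^{-a}}$ is bounded for every $a>0$, and tightness follows by compact embedding.

Finally, for $\vartheta<0$, Lemma \ref{ren} gives $\limsup_N\eps^2\le\pi/|\vartheta|$. Then \eqref{m3} follows from Proposition \ref{lin} and Fatou's lemma.\qed

\section{Second moment bounds}\label{s3}

\subsection{Random walk bounds and energy}
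Let $q_n(x):=\mathrm P(S_n=x\,|\,S_0=0)$. We use the following standard estimates \cite{LL}. First, $q_{2n}(0)\asymp|q_n|_\infty\asymp1/n$ and $\mathrm E\exp(\max_{i\le n}|S_i-S_0|/\sqrt n)\le C$. Second, for $z\in\Z^2_{\rm even}$ we have $|q_n^z-q_n|_2\le C|z|/n$ and $|q_n^z-q_n|_1\le C|z|/\sqrt n$. Define
\[
a_k(\rho):=|q_k*\rho|_2^2,\qquad\cE_n(\rho):=\sum_{k=1}^na_k(\rho).
\]
The sequence $a_k(\rho)$ is non-increasing, and $a_k(\mu)\le C/k$ for a probability $\mu$. If $\mu,\mu'$ are probabilities on the same parity class with first absolute moments at most $D$, then
\begin{equation}\label{zero}
a_k(\mu-\mu')\le CD^2/k^2,\qquad|q_k*(\mu-\mu')|_1\le CD/\sqrt k .
\end{equation}

\subsection{Polynomial chaos expansion}
Write $\eta=1+\xi$ and expand the products. Let $U(0,x):=\ind_{\{x=0\}}$ and, for $n\ge1$,
\[
U(n,x):=\sum_{k\ge1}\sigma^{2k}\sum_{\substack{0=n_0<\dots<n_k=n\\x_0=0,\ x_1,\dots,x_{k-1}\in\Z^2,\ x_k=x}}\prod_{i=1}^kq_{n_i-n_{i-1}}(x_i-x_{i-1})^2 .
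\]
Then $U(n):=\sum_xU(n,x)$ is the renewal sequence with weights $\sigma^2q_{2n}(0)$. Put $\widetilde W^\rho_n:=q_1*W^\rho_{n-1}$. By orthogonality, $e_n=\sigma^2\sum_{j\le n}U(j)$ and
\begin{gather}
\mathsf K_n(z):=\Cov(Z_n(0),Z_n(z))=\sum_{i=1}^ne_{n-i}\,q_{2i}(z),\qquad\Var Z^g_n(\rho)\le|g|_\infty^2\,e_n\,\cE_n(\rho),\label{cov}\\
\E[\widetilde W_n^\rho(y)^2]=\sum_{i=1}^n\sum_x(q_i*\rho)(x)^2\,U(n-i,y-x).\label{W2}
\end{gather}

\begin{lemma}\label{ren}
Let $1\le n\le N$. Then $e_n\le C/\log(2N/n)$ and $\sigma^2U(n)\le Ce_n^2/n$. If $\sigma^2R_n<1$, then $e_n\le\sigma^2/(1-\sigma^2R_n)$. Moreover $e_N(1-\sigma^2R_N)=\sigma^2(1+O(\eps^4))$.
\end{lemma}

\begin{proof}
For $A\ge0$, letting all increments range freely over $\{1,\dots,n\}$ gives
\[
e_n\le e^A\sigma^2\sum_{k\ge0}\Big(\sigma^2\sum_{j\le n}q_{2j}(0)e^{-Aj/n}\Big)^k .
\]
The case $A=0$ is the third claim. For $n=N$ and $1\le A\le N$, the inner sum is at most $R_N-c\log A$. So a large fixed $A$ gives $e_N\le C$, by \eqref{stand}. Since $1-\sigma^2R_n\ge\sigma^2(c\log(N/n)-C)$, the first claim follows.

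Writing $n$ as the sum of the increments gives
\[
nU(n)=\sum_{i+j+l=n}U(i)\,j\sigma^2q_{2j}(0)\,U(l)\le Ce_n^2/\sigma^2,
\]
which is the second claim. It implies
\begin{equation}\label{slow}
0\le e_N-e_n\le C\eps^4\sum_{n<j\le N}1/j\qquad\text{for }0\le n\le N .
\end{equation}
Inserting this in the renewal equation $e_N=\sigma^2+\sigma^2\sum_{n\le N}q_{2n}(0)e_{N-n}$ proves the last claim.
\end{proof}

\begin{lemma}\label{noise}
For $1\le n\le N$ and $k\ge1$,
\[
\E\,a_k(W^\rho_n)\le a_{n+k}(\rho)+Ce_n\,\cE_n(\rho)\,\frac{\log(1+n/k)}n .
\]
\end{lemma}

\begin{proof}
We have $W_n^\rho=q_n*\rho+\sum_{j\le n}\sum_y\widetilde W^\rho_j(y)\xi(j,y)q^y_{n-j}$. Hence
\[
\E\,a_k(W_n^\rho)=a_{n+k}(\rho)+\sum_{j\le n}b_j\,q_{2(n-j+k)}(0),\qquad b_j:=\sum_{i\le j}a_i(\rho)\,\sigma^2U(j-i).
\]
Clearly $\sum_{j\le n}b_j\le e_n\cE_n(\rho)$, which handles the terms $j\le n/2$. For $j>n/2$ we have $b_j\le Ce_n\cE_n(\rho)/n$. To see this, use $a_i(\rho)\le\cE_n(\rho)/i$ when $i\ge j/2$, and $\sigma^2U(j-i)\le Ce_n/j$ when $i<j/2$. Summing over $j$ concludes the proof.
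\end{proof}

\subsection{Proof of \eqref{var}}
Lemma \ref{ren} gives $\eps\to0$, and then the first relation. By the central limit theorem and the uniform continuity of $\varphi$,
\begin{equation}\label{clt}
N(f*q_n)(y)=P_{n/N}\varphi(y/\sqrt N)+o(1)\qquad\text{uniformly in $y$ and $n\le2N$}.
\end{equation}
Together with \eqref{cov} and \eqref{slow}, this gives
\begin{equation}\label{Phi}
(f*q_n*\mathsf K_{N-n})(y)=\eps^2\big(\Phi_{n/N}(y/\sqrt N)+o(1)\big)\qquad\text{uniformly in $y$ and $n\le N$},
\end{equation}
where $\Phi_t$ is defined as before, whatever the sign of $\varphi$. Therefore $s_N^2=\langle f,f*\mathsf K_N\rangle\sim\eps^2\int\varphi\,\Phi_0=\eps^2v_\varphi/\pi$.\qed

\section{Lower tail bounds: proof of Theorem \ref{th3}}\label{s4}

In this section $N$ is arbitrary, and $o(\cdot)$ refers to $\beta\downarrow0$.

\subsection{Bounds on the disorder}
We have $\lambda(\beta)\sim\beta^2/2$ and, for small $\beta$, $|\xi|\le\min\{1,\beta(|\omega|+1)\}e^{\beta\omega_+}$. Dominated convergence and Chebyshev's inequality give $\sigma\sim\beta$ and
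\begin{equation}\label{dis}
\E|\xi|^k=o(\sigma^2)\quad(k>2),\qquad\PP(\eta<e^{-v}/4)\le\frac{C\sigma^2}{(1+v)^2}\quad(v\ge0).
\end{equation}
For $k\ge2$, martingale differences satisfy $\|\sum d_i\|_k^2\le C_k\sum\|d_i\|_k^2$, by the inequalities of Burkholder and Minkowski. Applying this once or twice, we get for independent copies $\xi_x$ of $\xi$ and deterministic coefficients $b$
\begin{equation}\label{MZ}
\Big\|\sum_xb_x\xi_x\Big\|_k\le C_k\|\xi\|_k\,|b|_2,\qquad\Big\|\sum_{x,y}b_{xy}(\xi_x\xi_y-\sigma^2\ind_{\{x=y\}})\Big\|_k\le C_k\|\xi\|_{2k}^2\,|b|_2 .
\end{equation}

\subsection{Two auxiliary environments}
Fix $p>0$ and $B>p(p+1)/2$, and let $A:=p+2B$. Given $\cF_{n-1}$-measurable functions $u_n:\Z^2\to\R$, define
\[
\eta'(n,x):=\eta(n,x)\,e^{2B\sigma^2u_n(x)},\qquad\eta''(n,x):=\eta(n,x)\,e^{A\sigma^2u_n(x)} .
\]
Quantities computed from $\rho$ with these weights are marked by primes. Since $(\eta')^A=\eta^p(\eta'')^{2B}$, H\"older's inequality gives
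\begin{equation}\label{holder}
Z^{-p}\le(Z'_N)^{-A}(Z''_N)^{2B}.
\end{equation}
Let $Q_n:=\sum_{x,y}W''_n(x)W''_n(y)(1+\mathsf K_{N-n}(x-y))$, so that $Q_0=Q$ and $Q_N=(Z''_N)^2$. Define
\[
\mu_n:=\frac{\widetilde W'_n}{Z'_{n-1}},\qquad\pi_n(x,y):=\frac{\widetilde W''_n(x)\widetilde W''_n(y)\,(1+\sigma^2\ind_{\{x=y\}})(1+\mathsf K_{N-n}(x-y))}{Q_{n-1}}.
\]
Both are $\cF_{n-1}$-measurable probabilities; for $\pi_n$ this is the one-step recursion for the second moment. Let $\nu_n$ be the marginal of the symmetric law $\pi_n$. Then
\begin{align*}
1+\mathsf s_n&:=\frac{Z'_n}{Z'_{n-1}}=\sum_x\mu_n(x)\eta'(n,x),\\
1+\mathsf t_n&:=\frac{Q_n}{Q_{n-1}}=\sum_{x,y}\pi_n(x,y)\frac{\eta''(n,x)\eta''(n,y)}{1+\sigma^2\ind_{\{x=y\}}}.
\end{align*}
We choose, recursively in $n$,
\[
u_n:=\Lambda(\mu_n-\nu_n),
\]
where $\Lambda=\Lambda(p,B)$ is fixed below. We also set $r_n^2:=|\mu_n|_2^2+|\nu_n|_2^2\le2$.

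\subsection{The one-step estimate}
We condition on $\cF_{n-1}$ and drop the index $n$. All error terms are uniform in $\mu$ and $\pi$. Since $|u|_\infty\le\Lambda$ and $|u|_2\le2\Lambda r$,
\[
\E\,\mathsf s=2B\sigma^2\langle u,\mu\rangle+O(\sigma^4r^2),\qquad\E\,\mathsf t=2A\sigma^2\langle u,\nu\rangle+O(\sigma^4r^2).
\]
The variable $\mathsf s-\E\mathsf s$ is linear in $\xi$, with coefficients $\mu(x)(1+O(\sigma^2))$. The variable $\mathsf t-\E\mathsf t$ is the sum of a linear term with coefficients $2\nu(x)(1+O(\sigma^2))$ and a quadratic term as in \eqref{MZ} with $0\le b\le2\pi$. Note that $|\pi|_2\le|\nu|_2$.

By \eqref{dis} and \eqref{MZ}, the variables $\mathsf s-\langle\mu,\xi\rangle$ and $\mathsf t-2\langle\nu,\xi\rangle$ therefore have $k$-th absolute moment $o(\sigma^2)r^2$ for every $k\ge2$. The same holds for $\langle\mu,\xi\rangle$ and $\langle\nu,\xi\rangle$ when $k\ge3$. Hence, up to errors $o(\sigma^2)r^2$,
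\[
\E\,\mathsf s^2=\sigma^2|\mu|_2^2,\qquad\E\,\mathsf s\mathsf t=2\sigma^2\langle\mu,\nu\rangle,\qquad\E\,\mathsf t^2=4\sigma^2|\nu|_2^2,\qquad\E(|\mathsf s|+|\mathsf t|)^k=0\quad(k\ge3).
\]

Let $\mathsf G:=\max\{1+\mathsf s,\frac1{32}\}^{-A}(1+\mathsf t)^B$. It differs from its second order Taylor polynomial at the origin by at most $C(w^3+w^{B+3})$, where $w=|\mathsf s|+|\mathsf t|$. Thus
\[
\E\,\mathsf G=1+\sigma^2\sum_x\mathcal Q(\mu(x),\nu(x))+o(\sigma^2)r^2,
\]
where
\[
\mathcal Q(a,b):=-2AB\Lambda(a-b)^2+\tfrac{A(A+1)}2a^2-2AB\,ab+2B(B-1)b^2 .
\]
The key point is that $\mathcal Q(a,a)=(\frac{p(p+1)}2-B)\,a^2<0$ for $a\ne0$. So $\mathcal Q$ is negative definite once $\Lambda$ is large. For small $\beta$ we conclude that
\begin{equation}\label{onestep}
\E[\mathsf G_n|\cF_{n-1}]\le1-c\sigma^2r_n^2 .
\end{equation}

It remains to control the truncation. Let $J_n:=\log_+\frac1{32(1+\mathsf s_n)}$. For small $\beta$ we have $\eta'\ge\eta/2$. So if $J_n>v\ge0$, the set $\{x:\eta(n,x)<e^{-v}/4\}$ has $\mu_n$-mass at least $3/4$. Put $\mathsf p:=\PP(\eta<e^{-v}/4)$ and $\mathsf m:=|\mu_n|_\infty$. We have $\mathsf m\le\min\{\frac14,r_n\}$, because $\mu_n$ is a convolution with $q_1$. Chernoff's bound and \eqref{dis} give
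\begin{equation}\label{cat}
\PP(J_n>v|\cF_{n-1})\le(4e\mathsf p/3)^{3/(4\mathsf m)}\le C\mathsf p^3\mathsf m^4\le\frac{C\sigma^6r_n^4}{(1+v)^6}.
\end{equation}

\subsection{Conclusion}
For part (1), take $p=1$ and $B=2$, so that $A=5$. Let $J:=\sum_nJ_n$ and $\Sigma:=\sigma^2\sum_nr_n^2$. By \eqref{onestep}, $M:=e^{c\Sigma}\prod_n\mathsf G_n$ has mean at most one. Since $\prod_n\mathsf G_n=(Z'_Ne^J)^{-5}(Z''_N)^4Q^{-2}$, the bound \eqref{holder} yields
\begin{equation}\label{path}
-\log Z+c\Sigma\le2\log Q+\log M+5J .
\end{equation}
By \eqref{cat}, $\E[J_n+J_n^4|\cF_{n-1}]\le C\sigma^6r_n^2$. The Rosenthal inequality for non-negative adapted variables \cite{Bu} then gives
\[
\E[J^4]\le C\,\E\Big[\Big(\sum_n\E[J_n|\cF_{n-1}]\Big)^4\Big]+C\sum_n\E[J_n^4]\le C\sigma^{16}\,\E[\Sigma^4]+C\sigma^4\,\E[\Sigma].
\]
So $\|J\|_4\le C\sigma(1+\|\Sigma\|_4)$, which is finite since $\Sigma\le2N\sigma^2$. As $\E M\le1$ and $\E Z=1$, both $\log_+M$ and $\log_+Z$ have exponential tails. For small $\beta$, \eqref{path} thus gives $\|\Sigma\|_4\le C(1+\log Q)$, and hence $\|J\|_4\le C\sigma(1+\log Q)$. Inserting this in \eqref{path} proves (1).

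For part (2), Jensen's inequality gives $\E[(1+\mathsf s_n)^{-2A}(1+\mathsf t_n)^{2B}|\cF_{n-1}]\le C$ for small $\beta$. By the Cauchy--Schwarz inequality and \eqref{cat} with $v=0$, removing the truncation changes \eqref{onestep} by at most $C\sigma^3r_n^2$. Hence $(Z'_n)^{-A}Q_n^B$ is a supermartingale, and \eqref{holder} concludes the proof.\qed

\section{Endpoint bounds: proof of Propositions \ref{early} and \ref{memory}}\label{s5}

We return to the assumptions \eqref{stand}. For a probability $\mu$ and $n\le N$, we have $\E[Z_n(\mu)^2]\le e_N/\sigma^2\le C\sigma^{-2}$. Theorem \ref{th3}(1) therefore gives
\begin{equation}\label{log}
|\log Z_n(\mu)|\le2\log(1+\Var Z_n(\mu))+\mathsf R,\qquad\text{with }\|\mathsf R\|_4\le C .
\end{equation}

\subsection{Regularity of the endpoint}
Let $G_n(\rho):=\sum_{j\le n}(n/j)^{1/2}a_j(\rho)$. For a probability $\mu$, put $t:=(1+G_n(\mu))^2$ and split the sums below at $j=n/t$, using $a_j(\mu)\le C/j$ for $j>n/t$. This gives, for $0<\alpha\le\frac12$,
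\begin{equation}\label{GE}
\cE_n(\mu)\le C+C\log(1+G_n(\mu)),\qquad\sum_{j\le N}\Big(\frac Nj\Big)^\alpha a_j(\mu)\le C_\alpha\Big(\frac Nn\Big)^\alpha(1+G_n(\mu))^{2\alpha}.
\end{equation}
Let $\nu$ have scale $m_0$. From now on $\mu_n:=W_n^\nu/Z_n(\nu)$ is the law of the polymer endpoint. Put $L_n:=\log\sum_y\mu_n(y)e^{|y|/\sqrt n}$ and $L_0:=0$. By Jensen's inequality, the first absolute moment of $\mu_n$ is at most $\sqrt nL_n$ for $n\ge1$.

\begin{lemma}\label{end}
For $m_0\le n\le N$:
\begin{enumerate}
\item $\|\cE_n(\mu_n)\|_4+\|L_n\|_4\le C$;
\item $\PP(G_n(\mu_n)>\eps^{-2})\le C\eps^2$;
\item $|\log Z^g_{n,N}(\mu_n)|\le2\log(1+\log(N/n))+\mathsf R$ with $\|\mathsf R\|_4\le C$. The same bound, with $n=m_0$, holds for $|\log Z^g_N(\nu)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k:=\lfloor n/2\rfloor$ if this is at least $m_0$, and $k:=0$ otherwise. In both cases $\cE_{n-k}(\mu_k)\le\cE_k(\mu_k)+C$. Write $\mu_n=W/Z$ with $W:=W^{\mu_k}_{k,n}$ and $Z:=Z_{k,n}(\mu_k)$. By \eqref{cov} and Lemma \ref{noise},
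\begin{equation}\label{cond}
\Var(Z|\cF_k)\le C\eps^2(1+\cE_k(\mu_k)),\qquad\E[G_n(W)|\cF_k]\le C(1+\cE_k(\mu_k)).
\end{equation}
By \eqref{GE}, $\cE_n(\mu_n)\le C+C\log(1+G_n(W))+C|\log Z|$. Applying \eqref{log} and \eqref{cond} conditionally on $\cF_k$, we get
\[
\|\cE_n(\mu_n)\|_4\le C+C\|\log(1+\cE_k(\mu_k))\|_4\le C'+\tfrac12\|\cE_k(\mu_k)\|_4 .
\]
Iterating down to $k=0$ gives the bound on the energy, and then $\|\log Z\|_4\le C$.

Next, $\E[\sum_yW(y)e^{|y|/\sqrt n}|\cF_k]\le Ce^{L_k/\sqrt2}$ by Jensen's inequality. Hence $\|L_n\|_4\le\|L_k\|_4/\sqrt2+C$, and iteration completes the proof of (1).

The event in (2) implies $Z<\frac12$ or $G_n(W)>\eps^{-2}/4$, so (2) follows from \eqref{cond} and (1). For (3), use \eqref{log} and \eqref{cov}, together with $\cE_N(\mu_n)\le\cE_n(\mu_n)+C\log(2N/n)$ and $\cE_N(\nu)\le C\log(2N/m_0)$. The weight $g$ changes the logarithm by at most $|\log c_0|$.
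\end{proof}

\subsection{Proof of Proposition \ref{early}}
Let $\mu_{k,x}$ be the endpoint law at time $k$ started from $\nu^x$. Put $Z(x):=Z^g_{k,N}(\mu_{k,x})$ and $Y(x):=\log Z(x)$. Since $\fh^\nu(x)-Y(x)$ is $\cF_k$-measurable, $\Delta=\E_{>k}Y-\E_{>n}Y$. Lemma \ref{end}(3) gives $\|Y(x)\|_4\le Cl$ with $l:=\log(2N/n)$, which proves the first bound.

Let $\kappa:=(N/n)^{1/4}$. Define $\hat Z(x)$ like $Z(x)$, but with $\eta(i,y)$ replaced by $1$ whenever $k<i\le n$ and $|y-x|>\kappa\sqrt n$. Define $\hat Y$ and $\hat\Delta$ accordingly. As $\hat Z(x)$ is a conditional expectation of $Z(x)$, Jensen's inequality gives $\|\hat Y(x)\|_4\le Cl$.

Given the disorder after time $n$, the variables $\hat\Delta(x)$ are centred, and independent at distances larger than $2\kappa\sqrt n$. Hence
\[
\|\langle f,\hat\Delta\rangle\|_2^2\le Cl^2\kappa^2n/N=Cl^2\kappa^{-2}.
\]

It remains to compare $Y$ with $\hat Y$. By translation we may take $x=0$. Only paths that leave the ball of radius $\kappa\sqrt n$ before time $n$ contribute to $Z-\hat Z$, so $\E[|Z-\hat Z|\,|\,\cF_k]\le Ce^{L_k-\kappa}$. By Markov's inequality, outside an event of probability $Cl/\kappa$ we have
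\[
\max\{L_k,|Y|,|\hat Y|\}\le\kappa/4,\qquad|Z-\hat Z|\le e^{-\kappa/2},
\]
and therefore $|Y-\hat Y|\le e^{-\kappa/4}$. By H\"older's inequality,
\[
\|\Delta-\hat\Delta\|_2\le\|Y-\hat Y\|_2\le e^{-\kappa/4}+Cl\,(l/\kappa)^{1/4}\le C\kappa^{-1/5}.
\]
Since $|f|_1\le C$ and $\kappa^{-1/5}=(n/N)^{1/20}$, the proof is complete.\qed

\subsection{Proof of Proposition \ref{memory}}
Let $\mu_n$ and $\mu'_n$ be the endpoint laws started from $\nu$ and $\delta_0$, in the same disorder. Put $n_j:=m_0\lceil\ell^{10}\rceil^j$ for $0\le j\le21$, and $n:=n_{20}$. For large $\ell$ we have $n_{21}\le Ne^{-\ell/2}$, so $e_{n_j}\le C/\ell$ by Lemma \ref{ren}.

Note that $\E_{>n}\fh^\nu(0)=\E_{>n}\log Z^g_{n,N}(\mu_n)-\E\log Z_{n,N}(\mu_n)$. By \eqref{early2} and translation invariance, it suffices to prove that, uniformly in $g$,
\begin{equation}\label{goal}
\|\log Z^g_{n,N}(\mu_n)-\log Z^g_{n,N}(\mu'_n)\|_2\le C/\log\ell .
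\end{equation}

Let $\rho_j:=\mu_{n_j}-\mu'_{n_j}$ and $D_j:=\cE_{n_{j+1}}(\rho_j)$. Let $\Omega_j\in\cF_{n_j}$ be the event that $\cE_{n_j}$ and $L_{n_j}$ are at most $\ell^{1/8}$ for both endpoint laws. By Lemma \ref{end}(1), $\PP(\Omega_j^c)\le C\ell^{-1/2}$. On $\Omega_j$, using \eqref{zero},
\begin{equation}\label{Om}
\max\big\{\cE_{n_{j+1}}(\mu_{n_j}),\ \cE_{n_{j+1}}(\mu'_{n_j})\big\}\le2\ell^{1/8},\qquad\sum_{k\ge n_{j+1}/2}a_k(\rho_j)\le C\ell^{1/4-10}.
\end{equation}

For $j<20$, let $W$ and $Z$ refer to the time interval $(n_j,n_{j+1}]$. Then
\[
\rho_{j+1}=\frac{W^{\rho_j}-Z(\rho_j)\,\mu'_{n_{j+1}}}{Z(\mu_{n_j})}.
\]
On $\Omega_j$ and conditionally on $\cF_{n_j}$, Lemma \ref{noise}, \eqref{cov} and \eqref{Om} give
\begin{gather*}
\E\,\cE_{n_{j+2}}(W^{\rho_j})\le C\ell^{1/4-10}+C\frac{\log\ell}\ell D_j,\\
\E[Z(\rho_j)^2]\le\frac C\ell D_j,\qquad\PP\big(Z(\mu_{n_j})<\tfrac12\big)\le C\ell^{-7/8}.
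\end{gather*}
We apply Markov's inequality to the first two bounds, losing a factor $\ell^{1/8}$, and use \eqref{Om} on $\Omega_{j+1}$. Outside an event of probability $C\ell^{-1/8}$ we obtain $D_0\le\ell$ and
\[
D_{j+1}\le\ell^{-1/2}D_j+\ell^{-9}\qquad\text{for all }j<20 .
\]
Hence $D_{20}\le3\ell^{-9}$, and $\cE_N(\rho_{20})\le4\ell^{-9}$ by \eqref{Om}.

On $\Omega_{20}$, the conditional mean of $Z^g_{n,N}(\rho_{20})$ given $\cF_n$ is $O(\ell^{1/8}e^{-\ell/4})$, by \eqref{zero}. So \eqref{cov} gives $|Z^g_{n,N}(\rho_{20})|\le\ell^{-4}$ outside a further event of probability $C/\ell$. By Lemma \ref{end}(3), both partition functions in \eqref{goal} exceed $c\ell^{-3}$ outside an event of probability $C(\log\ell)^{-4}$.

Their logarithms thus differ by at most $C/\ell$, outside an event $\mathcal B$ with $\PP(\mathcal B)\le C(\log\ell)^{-4}$. By Lemma \ref{end}(3) again, $\mathcal B$ contributes at most $C\log\ell\;\PP(\mathcal B)^{1/2}+C\,\PP(\mathcal B)^{1/4}$ to the norm in \eqref{goal}. This proves \eqref{goal}.\qed

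\section{General moment bounds}\label{s6}

In this section $\eps$ is small, $h\le10$ and $\alpha\in\{\frac1{54},\frac14,\frac12\}$.

\subsection{Moment expansion}
Let $\bS=(S^1,\dots,S^h)$ be independent walks started at $\bx\in(\Z^2)^h$. For $A\subseteq\{1,\dots,h\}$, put $w_A(\bx):=\E\prod_{i\in A}\xi(1,x^i)$. This vanishes for singletons. For a pair $I=\{i,j\}$ it equals $\sigma^2\ind_{\{x^I=0\}}$, where $x^I:=x^i-x^j$. For $|A|\ge3$, by \eqref{dis},
\[
|w_A(\bx)|\le w_*(\bx):=C\sigma^2\sum_{I\ne J\text{ pairs}}\ind_{\{x^I=x^J=0\}} .
\]
We may assume that also $w_Iw_J\le w_*$ for all pairs $I\ne J$.

A \emph{diagram} is a sequence of times $0<n_1<\dots<n_k\le N$ with labels $A_1,\dots,A_k$ of size at least two. Its \emph{weight} is $\mathrm E\prod_jw_{A_j}(\bS_{n_j})$. It is \emph{regular} if all labels are pairs. In that case its \emph{type} $(I_1,\dots,I_r)$ is the sequence of labels with consecutive repetitions deleted. The \emph{absolute weight} of an irregular diagram is obtained by replacing $w_A$ with $w_*$ whenever $|A|\ge3$.

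Expand $\prod(1+\xi)$ along each walk, and record at each time which walks select $\xi$. We find that $\E\prod_i(Z_n(x^i)-1)$ is the sum of the weights of the diagrams with times at most $n$ and \emph{full support}, meaning that the labels cover $\{1,\dots,h\}$.

\subsection{Moment upper bounds}
We integrate $\bx$ against $\bigotimes_i|\rho_i|$, where $|\rho_i|_1\le C$. Put
\[
\gamma_\alpha:=\sum_{k\le N}(N/k)^\alpha q_{2k},\qquad\Gamma_\alpha:=\max_i\sum_{k\le N}(N/k)^\alpha a_k(|\rho_i|).
\]
By the Cauchy--Schwarz inequality, the integral of $\gamma_\alpha^I(\bx):=\gamma_\alpha(x^I)$ is at most $C\Gamma_\alpha$. If all $|\rho_i|_\infty\le C/N$, then $\Gamma_\alpha\le C$.

\begin{lemma}\label{diag}
The integrated weights of all regular diagrams whose type has length at least $r\ge1$ sum to at most $(C\eps^2)^r\Gamma_\alpha$. The integrated absolute weights of all irregular diagrams sum to at most $CN^{-1/4}\Gamma_{1/2}$.
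\end{lemma}

\begin{proof}
From $|q_k|_\infty\le C/k$ we get $|\gamma_\alpha|_\infty\le CN^\alpha$ and $|q_n*\gamma_\alpha|_\infty\le C(N/n)^\alpha$ for $1\le n\le N$. For $F\ge0$ define
\begin{gather*}
\cT_IF(\bx):=\sum_{k\ge1}\ \sum_{0<n_1<\dots<n_k\le N}\mathrm E\Big[F(\bS_{n_k})\prod_jw_I(\bS_{n_j})\Big],\\
\cT_*F(\bx):=\sum_{0<n\le N}\mathrm E[w_*(\bS_n)F(\bS_n)] .
\end{gather*}
Let $J\ne I$ be pairs, and choose a walk that belongs to $J$ but not to $I$. Averaging over this walk alone bounds $\gamma_\alpha^J(\bS_{n_k})$ by $C(N/n_k)^\alpha\le C(N/n_1)^\alpha$. The sum over $k$ and $n_2,\dots,n_k$ then gives at most $e_N\,q_{2n_1}(x^I)$. Therefore
\begin{equation}\label{schur}
\cT_I\gamma_\alpha^J\le C\eps^2\gamma_\alpha^I,\qquad\text{and likewise}\qquad\cT_I1\le\eps^2\gamma^I_\alpha .
\end{equation}
By the Markov property, the diagrams of type $(I_1,\dots,I_r)$ have total weight at most $\cT_{I_1}\cdots\cT_{I_r}1\le(C\eps^2)^r\gamma_\alpha^{I_1}$. Summing a geometric series over the types proves the first claim.

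Averaging over one walk in the same way gives $\mathrm P(S_n^I=S_n^J=0)\le\frac Cn\,q_{2n}(x^I)$, and the same bound with $x^J$ in place of $x^I$. Hence
\[
\cT_*F\le C\sigma^2N^{-1/2}\,(\sup F)\,\gamma^*,\qquad\gamma^*:=\sum_{I\ne J}\min\{\gamma^I_{1/2},\gamma^J_{1/2}\}.
\]
In particular $\cT_*\gamma^*$ and $\cT_*\gamma_{1/2}^J$ are at most $C\eps^2\gamma^*$. Also $\cT_I\gamma^*\le C\eps^2\gamma^I_{1/2}$ by \eqref{schur}, since in each minimum one of the two pairs differs from $I$.

Split an irregular diagram at its last label of size at least three. By the bound on regular diagrams with $\alpha=\frac14$, the parts after this label sum to a function $F\le CN^{1/4}$. So $\cT_*F\le CN^{-1/4}\gamma^*$. Each earlier operator costs a factor $C\eps^2$, and we conclude by summing a geometric series again.
\end{proof}

\begin{lemma}\label{mom}
Let $n\le N$, $\zeta:=Z_n(\rho)-\E Z_n(\rho)$ and $\zeta':=Z_n(\rho')-\E Z_n(\rho')$. For even $h\le10$,
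\begin{gather*}
\E[\zeta^h]\le C\eps^h\Gamma_\alpha+CN^{-1/4}\Gamma_{1/2},\\
\big|\Cov(\zeta^2,\zeta'^2)-2\Cov(\zeta,\zeta')^2\big|\le C\eps^6\Gamma_\alpha+CN^{-1/4}\Gamma_{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
A regular diagram with full support uses at least $h/2$ different pairs, which gives the first bound.

For the second, walks $1,2$ start from $\rho$ and walks $3,4$ start from $\rho'$. Call a pair \emph{mixed} if it meets both groups. The covariance has the same expansion as the moment, with $\prod_jw_{A_j}$ replaced by
\begin{equation}\label{diff}
\prod_jw_{A_j}-\prod_jw_{A_j\cap\{1,2\}}\,w_{A_j\cap\{3,4\}} .
\end{equation}
So an irregular diagram contributes at most twice its absolute weight. A regular diagram contributes its weight if it contains a mixed pair, and zero otherwise.

The diagrams with full support and all labels in $\{\{1,3\},\{2,4\}\}$ sum to $\Cov(\zeta,\zeta')^2$, apart from the terms of this square in which both pairs collide at the same time. Those terms are dominated by irregular diagrams. The same holds for $\{\{1,4\},\{2,3\}\}$. Every other contributing regular diagram uses at least three different pairs, so Lemma \ref{diag} applies with $r=3$.
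\end{proof}

\section{Proof of Propositions \ref{lin}, \ref{stein} and \ref{third}}\label{s7}

\subsection{Proof of Proposition \ref{lin}}
Let $m:=\lceil\eps^{50}N\rceil$ and $X':=\E_{>m}X=Z_{m,N}(f*q_m)-\sum_xf(x)$. By \eqref{early2} and the chaos expansion,
\begin{equation}\label{cut}
\|H-\E_{>m}H\|_2\le C\eps^{5/2},\qquad\|X-X'\|_2^2\le\eps^2\cE_m(f)\le C\eps^{52}.
\end{equation}
Let $\mu$ be an independent copy of the endpoint law $\mu_m$ started from $\delta_0$, and let $\mathsf E$ denote the average over $\mu$. Below, $\E$ and $\|\cdot\|_p$ are taken with $\mu$ fixed. Put $\zeta_x:=Z_{m,N}(\mu^x)-1$ and $\Psi(z):=z-\log(1+z)$. Then
\[
\E_{>m}H=\mathsf E\sum_xf(x)\,\zeta_x-\mathsf E\sum_xf(x)\big\{\Psi(\zeta_x)-\E\Psi(\zeta_x)\big\}.
\]

\emph{The linear term.} It differs from $X'$ by $Z_{m,N}(\rho)$, where $\rho:=f*(\mathsf E\mu-q_m)$ has total mass zero. By Lemma \ref{end}(1) and \eqref{zero}, $a_k(\rho)\le C\min\{1/N,\,m/k^2\}$. So $\|Z_{m,N}(\rho)\|_2^2\le C\eps^2\sqrt{m/N}\le C\eps^{27}$.

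\emph{Bad endpoints.} Call $\mu$ \emph{good} if $G_m(\mu)\le\eps^{-2}$, and \emph{bad} otherwise. For any $\mu$, let $V:=\E[\zeta_x^2]\le\eps^2\cE_N(\mu)$. We have $0\le\Psi(z)\le C|z|+|\log(1+z)|\ind_{\{z<-1/2\}}$. By \eqref{log} and the inequalities of H\"older and Chebyshev,
\[
\|\Psi(\zeta_x)\|_2\le C(V^{1/4}+V^{1/2})\le C\eps^{1/2}\big(1+\cE_N(\mu)^{1/2}\big).
\]
By Lemma \ref{end}, $\mu$ is bad with probability at most $C\eps^2$, and $\mathsf E[\cE_N(\mu)^4]\le C\log^4(1/\eps)$. So bad endpoints contribute at most $C\eps^{1/2}(\eps^2)^{7/8}\log^{1/2}(1/\eps)\le C\eps^{11/5}$ in $L^2$.

\emph{Good endpoints.} For translates of a good $\mu$, \eqref{GE} gives $\Gamma_{1/54}\le C/\eps$ and $\Gamma_{1/2}\le C\eps^{-27}$. Since $\eps^{-2}\le C\log N$, Lemma \ref{mom} yields $\E[\zeta_x^h]\le C\eps^{h-1}$ for even $h\le10$. In particular $V\le C$. Moreover
\[
|\Psi(z)-\tfrac12z^2|\le C|z|^3+|\log(1+z)|\ind_{\{z<-1/2\}} .
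\]
Using $h=6$ for the first term, and $h=10$ and \eqref{log} for the second, we get $\|\Psi(\zeta_x)-\frac12\zeta_x^2\|_2\le C\eps^{9/4}$.

Altogether,
\begin{equation}\label{exp}
\|H-X-\mathcal R\|_2\le C\eps^{11/5},\qquad\mathcal R:=-\frac12\,\mathsf E\Big[\ind_{\{\mu\text{ good}\}}\sum_xf(x)\big(\zeta_x^2-\E[\zeta_x^2]\big)\Big].
\end{equation}
For good $\mu$, Lemma \ref{mom}, \eqref{cov} and Young's inequality give
\begin{align*}
\Var\Big(\sum_xf(x)\zeta_x^2\Big)&\le2\sum_{x,x'}|f(x)f(x')|\Cov(\zeta_x,\zeta_{x'})^2+C\eps^5\\
&\le2|f|_1|f|_\infty\,|\mathsf K_{N-m}|_2^2+C\eps^5 .
\end{align*}
Finally $|\mathsf K_{N-m}|_2^2\le\eps^4\sum_{k,l\le N}q_{2(k+l)}(0)\le C\eps^4N$. Hence $\|\mathcal R\|_2\le C\eps^2$.\qed

\subsection{Proof of Proposition \ref{stein}}
The bound on $\|X\|_6$ is Lemma \ref{mom}. Write $\widetilde W_n=\widetilde W_n^f$, so that $X=\sum_{n\le N}\sum_y\widetilde W_n(y)\xi(n,y)$. Define
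\[
T:=\sigma^2\sum_{n\le N}\sum_y\widetilde W_n(y)^2\,Z_{n,N}(\delta_y),\qquad\text{so that}\quad\E[T]=\E[X^2].
\]

Fix $(n,y)$ and abbreviate $\xi=\xi(n,y)$, $\widetilde W=\widetilde W_n(y)$. We can write $X=X^0+\xi D$ with $D:=\widetilde W\,Z_{n,N}(\delta_y)$, where $(X^0,D,\widetilde W)$ is independent of $\xi$. Expanding $F$ and $F'$ around $X^0$ gives
\[
\big|\E[\widetilde W\xi F(X)]-\sigma^2\E[\widetilde WDF'(X)]\big|\le C\sup|F''|\,\sigma^2\,\E\big[|\widetilde W|^3\big]\,\E[Z_{n,N}(\delta_y)^2].
\]
The last factor is at most $C\log N$. The sum $\sigma^2\sum_{n,y}\E|\widetilde W_n(y)|^3$ is dominated by diagrams of three walks ending with a triple collision. By Lemma \ref{diag} it is at most $CN^{-1/4}$. This proves \eqref{st}.

To bound the variance of $T$, we write it in terms of two walks:
\[
T=\sum_{x^1,x^2}f(x^1)f(x^2)\sum_{n\le N}\mathrm E\Big[\sigma^2\ind_{\{S_n^1=S^2_n\}}\prod_{j\le N,\ j\ne n}\eta(j,S^1_j)\prod_{j<n}\eta(j,S^2_j)\Big].
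\]
Represent a second copy of $T$ by walks $3,4$ and a time $n'$, and expand the covariance as in \eqref{diff}. We record the factor $\sigma^2\ind_{\{S^1_n=S^2_n\}}$ as a label $\{1,2\}$ at time $n$, and likewise $\{3,4\}$ at time $n'$. If one of these falls at the same time as a factor of the other group, we record the label $\{1,2,3,4\}$, and the product of the two factors is at most $w_*$.

Each diagram arises at most once, because $n$ and $n'$ are the last times whose labels contain $2$ and $4$ respectively. A contributing regular diagram contains $\{1,2\}$, $\{3,4\}$ and a mixed pair. Lemma \ref{diag} gives $\Var T\le C\eps^6+CN^{-1/4}\le C\eps^6$.\qed

\subsection{Proof of Proposition \ref{third}}
Since $f\ge0$, regular diagrams contribute non-negative terms to $\E[X^3]$. We keep the six types of length two, and decompose them according to the last collision $(n,y)$ of the first pair. With Lemma \ref{diag} for the irregular diagrams, this gives
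\[
\E[X^3]\ge6\sum_{n\le N}\sum_y\sigma^2\,\E[\widetilde W_n(y)^2]\,(f*q_n*\mathsf K_{N-n})(y)-CN^{-1/4}.
\]
Insert \eqref{W2} and \eqref{Phi}, fix $\delta>0$, and keep only the terms with $i\le(1-\delta)N$ and $n-i\le\delta N$. By \eqref{slow}, $\sigma^2\sum_{j\le\delta N}U(j)\sim\eps^2$.

The law $U(j,\cdot)/U(j)$ is a mixture of convolutions of the symmetric laws $q_k^2/q_{2k}(0)\le Cq_k$, so its second moment is at most $Cj$. As $\Phi$ is bounded and uniformly continuous, we may replace $(n,y)$ by $(i,x)$ in $\Phi$, up to an error that vanishes with $\delta$. By \eqref{clt}, what remains is a Riemann sum. Letting $N\to\infty$ and then $\delta\downarrow0$ gives $\liminf\E[X^3]/\eps^4\ge6\mathsf A$.

For the second relation, interpolating between \eqref{cut} and $\|X'\|_6\le\|X\|_6\le C\eps$ gives $\|X-X'\|_4=o(\eps)$. Hence $\|X^2-X'^2\|_2=o(\eps^2)$. By \eqref{exp} and Lemma \ref{mom},
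\begin{align*}
\E[X^2(H-X)]&=\E[X'^2\,\mathcal R]+o(\eps^4)\\
&=-\mathsf E\Big[\ind_{\{\mu\text{ good}\}}\sum_xf(x)\Cov(X',\zeta_x)^2\Big]+o(\eps^4).
\end{align*}
By \eqref{Phi}, uniformly in $x$ and $\mu$,
\[
\Cov(X',\zeta_x)=\langle\mu^x,f*q_m*\mathsf K_{N-m}\rangle=\eps^2\big(\langle\mu^x,\Phi_0(\cdot/\sqrt N)\rangle+o(1)\big).
\]
The first absolute moment of $\mathsf E\mu$ is $O(\sqrt m)=o(\sqrt N)$, and $\mu$ is good with probability tending to one. Therefore $\E[X^2(H-X)]=-(\mathsf B+o(1))\eps^4$.\qed

\end{document}
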